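# Jantzen-Seitz partitions on the abacus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessenrodt and Olsson described the residue symbols of Jantzen-Seitz partitions and showed that the $p$-core of such a partition is a rectangle, determined by the last column of the symbol. We give short proofs of both results. The core is read off from a single row of the abacus. The symbols are obtained from a bead move which preserves the Jantzen-Seitz condition and is inverted by its mirror image.

## 1 Introduction

Let $p$ be a prime and let $D^\lambda$ be the irreducible $p$-modular representation of $S_n$ belonging to a $p$-regular partition $\lambda$. Jantzen and Seitz [10] conjectured, and Kleshchev [11] proved, that the irreducibility of $D^\lambda$ on $S_{n-1}$ is equivalent to a system of congruences for the parts of $\lambda$. The solutions are called JS-partitions. They are defined for every integer $p\ge 2$, and they also occur in the theory of solvable lattice models [7].

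The main theorem of Bessenrodt and Olsson's paper [3] says that the $p$-core of a JS-partition is empty or rectangular, and gives the rectangle in terms of the last column of the residue symbol [3, Theorem 3.5]. Its proof is an induction along the construction rules for these symbols [3, Theorem 3.1]. The rules rest either on the long case analysis of [1] or on the theorem of [2] which detects normal nodes in the residue symbol.

The simplest earlier determination of the core known to us is the second one in [3], where it is expressed through the number of parts [3, Theorem 3.6]. Foda, Leclerc, Okado, Thibon and Welsh [6] obtained the rectangular shape from tensor products of level one $\widehat{\mathfrak{sl}}_p$-modules. All three arguments identify the core indirectly. They compute an invariant of $\lambda$ (the $\vec n$-vector of [8], or an affine weight), compute it again for rectangles, and use the theorem that this invariant determines the core.

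Here the core is constructed directly. We keep one observation from the proof of [3, Theorem 3.6]: taken in a suitable order, the row ends of a JS-partition have consecutive residues. On the abacus this means that the beads are dealt out to the runners in cyclic order, so that all of the core is visible in one row. No invariant is computed and no rectangle has to be guessed. One symmetric formula replaces the two tables in [3].

We also prove the construction rules, without normal nodes, signature sequences or any result of [1] and [2]. It is known that removing the $p$-rim moves a greedily chosen set of beads; see Fayers [5, §6.1] and Turek [13, §3], whose term *leading* we adopt. We show that this move preserves the residues of a JS-partition in the order just mentioned, and we get the converse by reflection. Inverting a greedy move by its mirror image is a familiar device, used for instance in Burge's correspondence [4].

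Section 2 contains the definitions and the one fact we quote, the abacus description of the $p$-core. In section 3 we determine the cores. Section 4, which is not needed for this, treats the residue symbols.

## 2 Preliminaries

Fix an integer $p\ge2$ and $\alpha\in\{0,\dots,p-1\}$. Congruences are modulo $p$, and the *residue* of an integer is its representative in $\{0,\dots,p-1\}$. Intervals such as $[u,v)$ consist of integers.

Write a partition as $\lambda=(\lambda_1,\dots,\lambda_k)=(l_1^{a_1},\dots,l_t^{a_t})$ with $l_1>\dots>l_t>0$ and all $a_i>0$. It is *$p$-regular* if all $a_i<p$. A rectangle $(l^a)$ with $l=0$ or $a=0$ is the empty partition.

**Definition 2.1** *A $p$-regular partition is a* JS-partition of type $\alpha$ *if*

$$l_1-a_1\equiv\alpha\qquad\text{and}\qquad l_i-l_{i+1}+a_i+a_{i+1}\equiv0\quad(1\le i<t).$$

*The empty partition counts as a JS-partition of every type.*

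The *rim* of $\lambda$ consists of the nodes $(i,j)$ of its diagram for which $(i+1,j+1)$ is not a node, read from top right to bottom left. Take the first $p$ rim nodes. Start again at the right end of the next row not yet met, take $p$ more, and continue until the last row has been met; the last segment stops early if the rim runs out. These segments form the *$p$-rim*. Let $\lambda^-$ be the partition left when it is removed.

The *residue symbol*

$$R_p(\lambda)=\begin{Bmatrix}x_1&\cdots&x_m\\ y_1&\cdots&y_m\end{Bmatrix}$$

of [2] has entries modulo $p$ and is defined recursively. The symbol of $\emptyset$ has no columns. If $\lambda$ has $k>0$ parts and its $p$-rim has $a$ nodes, then $R_p(\lambda)$ is $R_p(\lambda^-)$ followed by the column

$$x_m\equiv a-k,\qquad y_m\equiv1-k. \tag{1}$$

We put $y_0=1$, so that the second congruence also holds for $\lambda=\emptyset$. A column $\binom xy$ is *singular* if $y\equiv x+1$, which in (1) means $p\mid a$. Otherwise it is *regular*.

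If $\lambda$ has at most $k$ parts, pad it with zeros and put

$$X_k(\lambda)=\{\lambda_i-i\mid 1\le i\le k\}.$$

This identifies such partitions with the $k$-element subsets of $[-k,\infty)$. The partition has exactly $k$ parts if and only if $-k\notin X_k(\lambda)$, and we then write $X(\lambda)$ for this set.

To form the *abacus*, write $-k,-k+1,\dots$ in rows of length $p$ and put a bead on each element of $X_k(\lambda)$. The columns, called *runners*, are numbered $0,\dots,p-1$ from the left, so $b$ lies on the runner whose number is the residue of $b+k$. The part belonging to a bead is the number of empty positions preceding it. Sliding all beads up their runners as far as possible produces the abacus of the *$p$-core* $\lambda_{(p)}$ [9, §2.7].

A *run* of a finite set $X\subset\mathbb Z$ is a maximal non-empty interval in $X$. We call $X$ *$p$-regular* if each run has fewer than $p$ elements. List the runs from the highest to the lowest, each in increasing order. The residues of this list form the *word* of $X$. A *JS-set of type $\alpha$* is a $p$-regular set whose word is $\alpha,\alpha+1,\dots,\alpha+|X|-1$ modulo $p$.

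**Lemma 2.2** *$\lambda$ is a JS-partition of type $\alpha$ if and only if $X(\lambda)$ is a JS-set of type $\alpha$.*

**Proof.** The runs of $X(\lambda)$ are $[u_i,u_i+a_i)$, where $u_i=l_i-(a_1+\dots+a_i)$. The congruences in Definition 2.1 say that $u_1\equiv\alpha$ and $u_{i+1}\equiv u_i+a_i$. $\diamond$

## 3 Cores of JS-partitions

**Theorem 3.1** *Let $\lambda$ be a JS-partition of type $\alpha$ with $k>0$ parts, and let $g$ and $h$ be the residues of $-k$ and $\alpha+k$. Then*

$$\lambda_{(p)}=\begin{cases}(h^{\,p-g})&\text{if } h\le g,\\ (g^{\,p-h})&\text{if } g\le h.\end{cases}$$

*In particular, $\lambda_{(p)}$ is empty or is a rectangle $(l^a)$ with $l-a\equiv g+h\equiv\alpha$.*

**Proof.** By Lemma 2.2 the $k$ beads, in the order of the word, lie on the runners $h,h+1,h+2,\dots$, counted cyclically. Since $k\equiv p-g$, sliding them up gives some full rows and then a last row with $p-g$ cyclically consecutive beads, starting on runner $h$. With $\bullet$ for a bead and $\circ$ for an empty position, this row is

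$$\circ^{h}\ \bullet^{p-g}\ \circ^{g-h}\quad\text{if }h\le g,\qquad\qquad \bullet^{h-g}\ \circ^{g}\ \bullet^{p-h}\quad\text{if }g\le h .$$

Counting the empty positions before each bead gives $(h^{p-g})$ and $(g^{p-h})$ respectively. $\diamond$

**Example.** For $p=5$, the partition $\lambda=(9^2,7,1^3)$ is a JS-partition of type 2. The runs of $X(\lambda)$ are $7,8\mid 4\mid -5,-4,-3$, and these beads lie on the runners $3,4,0,1,2,3$. Sliding them up gives $\lambda_{(5)}=(3)$:

$$\begin{matrix}\circ&\bullet&\bullet&\bullet&\circ\\ \circ&\circ&\circ&\circ&\circ\\ \bullet&\circ&\circ&\bullet&\bullet\end{matrix}\qquad\longrightarrow\qquad\begin{matrix}\bullet&\bullet&\bullet&\bullet&\bullet\\ \circ&\circ&\circ&\bullet&\circ\\ \circ&\circ&\circ&\circ&\circ\end{matrix}$$

To obtain [3, Theorem 3.5] it remains to change the notation.

**Corollary 3.2** *Let $\lambda\neq\emptyset$ be a JS-partition of type $\alpha$, and let $\binom{x_m}{y_m}$ be the last column of $R_p(\lambda)$. Suppose that $y_m\equiv l+1$ or $y_m\equiv\alpha-l+1$, as is the case when this column is one of*

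$$\binom{l-1}{\alpha-l+1},\quad\binom{\alpha-l-1}{l+1},\quad\binom{l}{l+1},\quad\binom{\alpha-l}{\alpha-l+1}. \tag{2}$$

*Then*

$$\lambda_{(p)}=\begin{cases}\emptyset&\text{if } l=0,\\ (l^{\,p+l-\alpha})&\text{if } 1\le l\le \alpha/2,\\ (l^{\,l-\alpha})&\text{if } \alpha+1\le l\le (p+\alpha)/2.\end{cases}$$

*The hypothesis on $y_m$ always holds for some $l$ in one of these ranges.*

**Proof.** By (1), the hypothesis says that $g$ and $h$ are, in some order, the residues of $l$ and $\alpha-l$. These residues are $l\le\alpha-l$ in the first two ranges and $l\le p+\alpha-l$ in the third, so Theorem 3.1 gives the formula. Since $g+h$ equals $\alpha$ or $p+\alpha$, the number $l=\min(g,h)$ lies in one of the ranges. $\diamond$

**Remark.** Theorem 3.1 also contains [3, Theorem 3.6]. Let $r$ be the residue of $k$. If $r=0$, the core is empty. Otherwise $g=p-r$, and $h$ is $\alpha+r$ or $\alpha+r-p$. In the four ranges of $r$ separated by $(p-\alpha)/2$, $p-\alpha$ and $p-\alpha/2$, the core is therefore, in order,

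$$((\alpha+r)^r),\qquad((p-r)^{p-\alpha-r}),\qquad((\alpha+r-p)^r),\qquad((p-r)^{2p-\alpha-r}).$$

## 4 The $p$-rim and residue symbols of JS-partitions

Let $X\subset\mathbb Z$ be finite. Its *leading* elements $b_1>\dots>b_s$ are chosen greedily: $b_1=\max X$, and $b_{i+1}$ is the largest element of $X$ not exceeding $b_i-p$. Equivalently, they form the unique subset of $X$ for which the *windows* $(b_i-p,b_i]$ are disjoint and cover $X$.

Let $T(X)$ be obtained by replacing every $b_i$ with $b_i-p$, and put $T(\emptyset)=\emptyset$. If $b_i-p$ lies in $X$, then it is $b_{i+1}$ and is itself moved. Hence $|T(X)|=|X|$. We write $-X=\{-b\mid b\in X\}$.

**Lemma 4.1** *(i) $T$ is a bijection on the finite subsets of $\mathbb Z$, with $T^{-1}(Z)=-T(-Z)$.*

*(ii) $X$ is $p$-regular if and only if $T(X)$ is.*

*(iii) $X$ is a JS-set of type $\alpha$ if and only if $T(X)$ is.*

**Proof.** (i) The intervals $[b_i-p,b_i)$ are disjoint, cover $T(X)$, and have their least elements in $T(X)$. Their negatives are therefore the windows of $-T(X)$. Thus $T(-T(X))=-X$, that is, $X\mapsto -T(X)$ is an involution.

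(ii) By (i) it suffices to show that if $X$ contains an interval $I$ of $p$ integers, then $T(X)$ also contains such an interval. Let $(b-p,b]$ be the window containing $\min I$. Then $b$ is the only leading element in $I$. If $b=\max I$, then $T(X)\supseteq[b-p,b)$. Otherwise $b+1\in X$, and its window must be $(b,b+p]$. Then $b\in T(X)$, and so $T(X)\supseteq I$.

(iii) Let $X\ne\emptyset$ be a JS-set. We show by induction on $|X|$ that $T(X)$ has the same word as $X$. Let $[u,b]$ be the highest run. A second run, if there is one, starts at an integer congruent to $b+1$. Either it starts at $b+1-p$, or it starts at or below $b+1-2p$ and, by $p$-regularity, lies entirely below $b-p$. So in all cases

$$X=[u,b]\ \cup\ (b-p,w]\ \cup\ X',\qquad b-p\le w<u-1,$$

where the middle interval may be empty and $X'$ is a JS-set lying below $b-p$. Then

$$T(X)=[u,b)\ \cup\ [b-p,w]\ \cup\ T(X'),$$

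and $T(X')$ lies below $b-p-1$. In both displays the three pieces are separated by gaps, so the word is the concatenation of their words. The residue of $b$ has passed from the end of the first piece to the beginning of the second, and $T(X')$ has the word of $X'$ by induction. Hence the word is unchanged, and by (ii) $T(X)$ is a JS-set of the same type.

For the converse, note that a $p$-regular set is a JS-set of some type exactly when $\min B\equiv\max A+1$ for each run $A$ and the next lower run $B$. This condition is invariant under negation. So if $T(X)$ is a JS-set, then so is $X=-T(-T(X))$. The types agree by the first part. $\diamond$

Next we relate $T$ to the $p$-rim. The existence and uniqueness in the following statement go back to Mullineux [12]; here they follow from the formula.

**Proposition 4.2** *Let $\mu$ be a $p$-regular partition with $r$ parts and let $\binom xy$ be any column. There is exactly one $p$-regular $\lambda\neq\emptyset$ with $\lambda^-=\mu$ and last column $\binom xy$, except that there is none if $\mu=\emptyset$ and $\binom xy=\binom01$. It is given by*

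$$T(X(\lambda))=X(\mu)\cup E,$$

*where, with $k\equiv1-y$ and $c\equiv x$,*

$$E=\begin{cases}[-k,-r),\quad r\le k<r+p,&\text{if the column is singular,}\\[2pt] (-k,-r)\cup\{c\},\quad r<k\le r+p,\ \ -k-p<c<-k,&\text{if it is regular.}\end{cases}$$

**Proof.** Let $\lambda$ be $p$-regular with $k>0$ parts. Put $\beta_i=\lambda_i-i$ for $i\le k$, and $\beta_{k+1}=-k$. The contents $j-i$ of the rim nodes $(i,j)$ in row $i$ fill $(\beta_{i+1},\beta_i]$. A segment starting at content $b$ thus consists of the rim nodes with content in $(b-p,b]$, and it meets exactly the rows $i\le k$ with $\beta_i\in(b-p,b]$. Hence the segments start at the leading elements $b_1,\dots,b_s$ of $X(\lambda)$.

Removing such a segment changes $\beta_i$ into $\beta_{i+1}$ in each of its rows except the lowest, where the new value is $\max(b-p,-k)$. So $X_k(\lambda^-)$ arises from $X(\lambda)$ by replacing each leading $b$ with $\max(b-p,-k)$. Only for $b=b_s$ can we have $b-p<-k$. Put $c=b_s-p=\min T(X(\lambda))$, so that $c>-k-p$. There are two cases.

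(a) If $c\ge-k$, all segments have $p$ nodes. The last column is singular, and $T(X(\lambda))=X_k(\lambda^-)$.

(b) If $c<-k$, the last segment has $c+p+k<p$ nodes. By (1) the last column is regular with top entry $c$, and $T(X(\lambda))$ is $X_k(\lambda^-)$ with $-k$ replaced by $c$.

In both cases $T(X(\lambda))\supseteq X(\lambda^-)$, so $\lambda^-$ is $p$-regular by Lemma 4.1(ii). If $\lambda^-=\mu$, then $X_k(\lambda^-)=X(\mu)\cup[-k,-r)$. This gives the stated form of $E$, with the upper bounds on $k$ again coming from Lemma 4.1(ii). Thus $\mu$ and the column determine $E$, and hence $\lambda$. The exceptional case would require $k=0$.

Conversely, outside that case, define $E$ as stated. Then $Z=X(\mu)\cup E$ is a $p$-regular set with $k>0$ elements. Its least element exceeds $-k-p$, and all the others exceed $-k$. By Lemma 4.1(i), $T^{-1}$ raises the least element by $p$ and lowers none. So $T^{-1}(Z)\subset(-k,\infty)$, and this set is $X(\lambda)$ for a $p$-regular $\lambda$ with $k$ parts. By (a) and (b), $\lambda^-=\mu$ and the last column is $\binom xy$. $\diamond$

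We can now prove the construction rules of [3, Theorem 3.1]. That theorem also describes the *end value vector*

$$\sigma(\lambda)=-e_0+\sum_{j=1}^m\left(e_{x_j}-e_{x_j+1}+e_{y_j}-e_{y_j-1}\right),$$

where the $e_i$ are the unit vectors of $\mathbb Z^p$, indexed modulo $p$.

**Theorem 4.3** *A $p$-regular partition $\lambda$ is a JS-partition of type $\alpha$ if and only if its residue symbol satisfies, modulo $p$,*

$$x_j\in\{y_{j-1}-1,\ \alpha+1-y_{j-1}\}\quad\text{and}\quad y_j\in\{x_j+1,\ \alpha-x_j\}\qquad(1\le j\le m). \tag{$*$}$$

*Every array which satisfies $(*)$ and does not begin with $\binom01$ is the symbol of exactly one such partition, and no symbol begins with $\binom01$. For these partitions,*

$$\sigma(\lambda)=e_\alpha-e_{y_m-1}-e_{\alpha+1-y_m}.$$

**Proof.** By Proposition 4.2, $R_p$ is a bijection from the $p$-regular partitions to the arrays not beginning with $\binom01$. We prove the criterion by induction on $m$, the case $m=0$ being trivial.

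Apply the Proposition to $\mu=\lambda^-$ and $\binom xy=\binom{x_m}{y_m}$. The set $X(\mu)$ has $r$ elements and lies above $-r$, while $E$ lies below $-r$. By Lemmas 2.2 and 4.1(iii), $\lambda$ is therefore a JS-partition of type $\alpha$ if and only if $\mu$ is one and the word of $E$ is $\alpha+r,\alpha+r+1,\dots$. This last condition can be read off from $E$:

| column | word of $E$ | condition |
|---|---|---|
| singular, $x\equiv-r$ | empty | none |
| singular, $x\not\equiv-r$ | $x,\,x+1,\dots,-r-1$ | $x\equiv\alpha+r$ |
| regular, $y\equiv-r$ | $x$ | $x\equiv\alpha+r$ |
| regular, $y\not\equiv-r$ | $y,\,y+1,\dots,-r-1,\,x$ | $y\equiv\alpha+r$ and $x\equiv-r$ |

So it holds exactly when $x\in\{-r,\alpha+r\}$ and $y\in\{x+1,\alpha-x\}$. Since $y_{m-1}\equiv1-r$, this is $(*)$ for $j=m$.

The formula for $\sigma$ holds for $m=0$. For $m>0$, induction and $(*)$ give $\sigma(\mu)=e_\alpha-e_x-e_{\alpha-x}$, and $(*)$ also gives $e_{x+1}+e_{\alpha-x}=e_y+e_{\alpha+1-y}$. Hence

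$$\sigma(\lambda)=e_\alpha-e_{\alpha-x}-e_{x+1}+e_y-e_{y-1}=e_\alpha-e_{y-1}-e_{\alpha+1-y}.\qquad\diamond$$

**Remark.** The four choices in $(*)$ are the four extensions of [3, Theorem 3.1]. The side conditions attached there to the regular extensions only prevent a singular column from being listed twice. For $j=1$ we obtain the initial columns $\binom0\alpha$, $\binom\alpha0$ and $\binom{\alpha}{\alpha+1}$, with $\binom01$ excluded. With $\beta=y_m-1$, cases (a), (c) and (b) of that theorem are our formula for $\sigma$ when $\beta\in\{0,\alpha\}$, when $2\beta\equiv\alpha$, and otherwise. Finally, $(*)$ gives $x_m\in\{y_m-1,\alpha-y_m\}$, so the list (2) in Corollary 3.2 includes every last column that occurs.

**Example.** For $p=5$ and $\lambda=(9^2,7,1^3)$ as above, the leading elements are $8$ and $-3$, and $T$ acts by

$$7,8\mid4\mid-5,-4,-3\qquad\longmapsto\qquad7\mid3,4\mid-5,-4\mid-8 .$$

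Both sets have the word $2,3,4,0,1,2$. Here $\lambda^-=(8,6^2)$ and $E=\{-5,-4\}\cup\{-8\}$, and the last column is $\binom20$. This is the first column in (2) with $l=3$, in agreement with $\lambda_{(5)}=(3)$.
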